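# The temperature profile determines both parameters (κ, r) of the generalized statistics

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the two-parameter (κ, r) statistics in an external force field. Allowing all its parameters to depend on position, we find all stationary states. This shows that the relation previously proposed between (κ, r), the temperature gradient and the force has only force-free solutions outside the Tsallis case. We replace it by an exact law, which gives both κ and r in closed form from the core temperature. For the kinetic temperature we prove a convexity theorem that holds in every dimension and for a general class of statistics. It implies that the local Tsallis index increases strictly with the potential, between the sharp limits 1−κ−r and 1+κ−r. In three dimensions and for κ ≤ 1/2, the kinetic temperature and its first three derivatives along the force at one point determine κ and r uniquely. Two derivatives do not suffice.

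## 1. Introduction

Power-law distributions in plasmas and self-gravitating systems are often described by deformed entropies. The q-entropy [1] and the κ-entropy [2] both belong to the two-parameter family [3,4]

$$S=-\sum_i p_i\ln_{\{\kappa,r\}}p_i,\qquad \ln_{\{\kappa,r\}}y=\frac{y^{a}-y^{-b}}{a+b},\tag{1}$$

where we take κ > 0 and write

$$a=\kappa+r,\qquad b=\kappa-r .\tag{2}$$

The admissible region of [4] is 0 ≤ a, b < 1. The lines ab = 0 give Tsallis statistics, and r = 0 gives κ-statistics. Except in Section 5, we assume **0 < a, b < 1**. We set $k_B=1$ and $\varepsilon=mv^2/2$. The associated distribution is

$$f=A\exp_{\{\kappa,r\}}(-\varepsilon/\theta),\tag{3}$$

where $\exp_{\{\kappa,r\}}$ is the inverse of the logarithm in (1) and θ is a temperature.

In the Tsallis case, Du [5] let A and θ depend on position and obtained

$$\nabla\theta=(1-q)\mathbf F ,\tag{4}$$

where **F** is the external force. The same method was applied to κ-statistics in [6]. Guo and Du [7] extended it to (κ, r) and obtained a vector identity, their Eq. (16). That identity still contains f and v, and it yields no formula for the pair (κ, r).

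Other work has clarified the one-parameter cases. Every function of the total energy is stationary, and (4) expresses a property of polytropes [8]. The stationary κ-distribution in a potential was given in [9]. Suprathermal tails make the temperature rise with the potential [10,11]. For distributions depending on the energy alone, a constant polytropic index is equivalent to a q-distribution [12,13]. These results provide a linear temperature law and one index. We know of no corresponding law that determines two parameters, and no theorem on how the local index varies in a (κ, r) state.

In this paper we supply both. Section 2 corrects the relation of [7] and treats the core temperature. Sections 3 and 4 contain the main results, which concern the ordinary kinetic temperature. Sections 5 and 6 compare them with the one-parameter statistics.

## 2. Two parameters in a stationary state

As in [5–7], we start from the stationary Boltzmann equation with vanishing collision term,

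$$\mathbf v\cdot\nabla f+\frac{\mathbf F(\mathbf x)}{m}\cdot\nabla_{\mathbf v}f=0 .\tag{5}$$

We enlarge (3) to

$$f=A\exp_{\{\kappa,r\}}\!\Big(-\frac{\varepsilon-\mu}{\theta}\Big),\tag{6}$$

where A > 0, θ > 0, μ, κ and r are all $C^1$ functions of **x** on a connected open set.

Put $s=-\ln f$. Inverting (6) gives

$$\varepsilon=\mathcal E(\mathbf x,s)=\mu+Be^{bs}-Ce^{-as},\qquad B=\frac{\theta A^{b}}{a+b},\quad C=\frac{\theta A^{-a}}{a+b}.\tag{7}$$

Since the direction of **v** is arbitrary, (5) is equivalent to $\nabla s+\mathbf F\,\partial_\varepsilon s=0$. Implicit differentiation of (7) turns this into $\mathbf F=\nabla\mathcal E$ at fixed s, that is,

$$\mathbf F=\nabla\mu+(\nabla B+sB\nabla b)\,e^{bs}-(\nabla C-sC\nabla a)\,e^{-as}.\tag{8}$$

At each point, (8) holds on a half-line of values of s. The functions $1,e^{bs},se^{bs},e^{-as},se^{-as}$ are linearly independent there. Hence a, b, B and C are constant, so A and θ are constant, and $\mathbf F=\nabla\mu$. The converse is immediate, and we obtain the following.

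**Theorem 1.** *The distribution (6) solves (5) if and only if κ, r, A and θ are constant, $\mathbf F=-\nabla\varphi$, and $\mu=\mu_0-\varphi$ with $\mu_0$ constant. Then*

$$f=G(\varepsilon+\varphi),\qquad G(E)=A\exp_{\{\kappa,r\}}\!\Big(-\frac{E-\mu_0}{\theta}\Big).\tag{9}$$

*In particular, the form (3), which has μ ≡ 0, is stationary only if $\mathbf F=\nabla\theta=\nabla A=0$.*

Thus, off the Tsallis lines, Eq. (16) of [7] has no solution with a nonzero force. The temperature that does vary in space has to be read from f itself.

Consider first the excitation temperature $\tau(E)=-G/G'$ (see, e.g., [14]). From $E=\mu_0+Be^{bs}-Ce^{-as}$ we have

$$\tau=\frac{dE}{ds}=bBe^{bs}+aCe^{-as},\qquad \tau'=\frac{b^2Be^{bs}-a^2Ce^{-as}}{\tau}.\tag{10}$$

So τ′ is a weighted mean of −a and b, and it tends to these values as E → −∞ and E → +∞ respectively. Eliminating the exponentials, and then differentiating, we find

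$$\tau\tau'+2r\tau=(\kappa^2-r^2)(E-\mu_0),\qquad \tau\tau''+(\tau'+r)^2=\kappa^2 .\tag{11}$$

Since $|\tau'+r|<\kappa$, it follows that τ″ > 0.

The *core temperature* is $T_c=\tau(\varphi)$, the value of $-(\partial_\varepsilon\ln f)^{-1}$ at v = 0. For a distribution of the form (3) it equals θ, so it is the temperature used in [5–7]. The first equation of (11) gives

$$\boxed{\ \nabla T_c=\Big[\,2r+(\kappa^2-r^2)\,\frac{\mu_0-\varphi}{T_c}\Big]\mathbf F\ }\tag{12}$$

The second equation and its derivative give

$$r=-\frac12\Big(3T_c'+\frac{T_cT_c'''}{T_c''}\Big),\qquad \kappa^2=(T_c'+r)^2+T_cT_c'' .\tag{13}$$

A prime on a temperature denotes $d/d\varphi$. Where $\mathbf F\ne0$, this is the operator $-|\mathbf F|^{-2}\mathbf F\cdot\nabla$. Equations (12) and (13) are the two-parameter form of (4).

## 3. The two parameters and the kinetic temperature

The kinetic temperature is T = P/n, where P is the pressure and n is the density. In d dimensions both are Weyl fractional integrals of G, as used in [13]. We first collect the properties of these integrals that we need (cf. [15]).

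Say that a smooth function u has *order σ* if $u^{(k)}(E)=O(E^{-\sigma-k})$ as E → +∞, for every k ≥ 0. For β < σ define

$$I^\beta u(\varphi)=\frac{(-1)^N}{\Gamma(\beta+N)}\int_0^\infty\varepsilon^{\beta+N-1}u^{(N)}(\varphi+\varepsilon)\,d\varepsilon ,\tag{14}$$

with any integer N ≥ 0 such that β + N > 0. Integration by parts shows that N is immaterial and that $(I^\beta u)'=-I^{\beta-1}u$.

When working at one point we set φ = 0 there and write $M_\beta[u]=I^\beta u(0)$. Then $M_0[u]=u(0)$, and integration by parts gives

$$M_\beta[u]=\frac1{\Gamma(\beta)}\int_0^\infty[u-u(0)]\,\varepsilon^{\beta-1}d\varepsilon\qquad(-1<\beta<0),\tag{15}$$

$$M_\beta[u]=\frac1{\Gamma(\beta)}\int_0^\infty[u-u(0)-u'(0)\varepsilon]\,\varepsilon^{\beta-1}d\varepsilon\qquad(-2<\beta<-1).\tag{16}$$

Note that Γ(β) is negative in (15) and positive in (16). Leibniz's rule in (14) gives $M_\beta[\varepsilon u]=\beta M_{\beta+1}[u]$ for β + 1 < σ. Therefore, if β + k < σ and p is a polynomial of degree at most k with p(0) = 1,

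$$M_{\beta+1}[u]=\dots=M_{\beta+k}[u]=0\quad\Longrightarrow\quad M_\beta[pu]=M_\beta[u].\tag{17}$$

With α = d/2 + 1 > 1, the kinetic temperature of $f=G(\varepsilon+\varphi)$ is

$$T(\varphi)=\frac{I^\alpha G(\varphi)}{I^{\alpha-1}G(\varphi)} .\tag{18}$$

The following argument applies to any statistics for which

$$G>0,\quad G'<0,\quad G''\ge0,\quad \tau''>0,\quad G\text{ has order }\sigma>\alpha .\tag{19}$$

It counts sign changes against vanishing moments, in the manner of the theory of Chebyshev systems [16]. The negative orders require an additional step.

Put $g=-G'$ and $M_\beta=M_\beta[G]$. For −1 < β < σ we have $M_\beta=\int_0^\infty\varepsilon^\beta g\,d\varepsilon/\Gamma(\beta+1)>0$. Differentiating $I^\alpha G=T\,I^{\alpha-1}G$ twice gives

$$(1+T')M_{\alpha-1}=TM_{\alpha-2},\qquad T''M_{\alpha-1}=(1+2T')M_{\alpha-2}-TM_{\alpha-3}.\tag{20}$$

By the Cauchy–Schwarz inequality,

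$$1+T'=\frac{M_\alpha M_{\alpha-2}}{M_{\alpha-1}^2}>\frac{\alpha-1}{\alpha}.$$

Hence 1 + αT′ > 0, and we may define

$$Q=\frac{T'}{1+\alpha T'},\qquad c=\frac{T}{1+\alpha T'},\qquad R(\varepsilon)=g(\varepsilon)\,[\tau(\varepsilon)-c-Q\varepsilon].\tag{21}$$

Since gτ = G, we have $M_\beta[R]=(1-\beta Q)M_\beta-cM_{\beta-1}$. Equations (18) and (20) then give

$$M_\alpha[R]=M_{\alpha-1}[R]=0,\qquad M_{\alpha-2}[R]=\frac{M_{\alpha-1}}{1+\alpha T'}\,T''.\tag{22}$$

The two vanishing moments force R to change sign at least twice on (0, ∞). The function τ − c − Qε is strictly convex, so R has exactly two zeros $\varepsilon_1<\varepsilon_2$, with signs +, −, +. In particular, Q is the slope of the chord of τ between $\varepsilon_1$ and $\varepsilon_2$.

We now show that $M_{\alpha-2}[R]>0$.

- If α > 2, take $p=(1-\varepsilon/\varepsilon_1)(1-\varepsilon/\varepsilon_2)$. Then pR ≥ 0, and (17) gives the claim.
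- If α = 2, then $M_0[R]=R(0)>0$.
- If 1 < α < 2, take $p=1-\varepsilon/\varepsilon_2$. On $(0,\varepsilon_1)$ the factors p, g and τ − c − Qε are positive and nonincreasing, and p is strictly decreasing. Beyond $\varepsilon_1$ we have pR ≤ 0. Thus pR < R(0) for all ε > 0, and (15) and (17) give the claim.

Together with (22), this proves the following.

**Theorem 2.** *Under (19), in every dimension, the kinetic temperature is a strictly convex function of the potential. Moreover,*

$$\nabla T=-\frac{Q}{1-\alpha Q}\,\mathbf F,\qquad Q'(\varphi)>0,\qquad \tau'(\varphi)<Q(\varphi)<\tau'(+\infty).\tag{23}$$

For a q-distribution Q = q − 1 (see Section 5). We therefore call 1 + Q the *local Tsallis index*.

We apply Theorem 2 to (9), whose pressure is finite exactly when b < 1/α. By (11) and induction, $G^{(k)}$ equals $G/\tau^k$ times a polynomial in τ′. As E → +∞, τ ∼ bE and $G=O(E^{-1/b})$, so G has order 1/b. Also $G''=G(1+\tau')/\tau^2>0$, because a < 1. Thus (19) holds. By (23), −a < Q < b, and Q → b as φ → +∞.

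For the other limit, note that G(E) is asymptotic to a multiple of $|E|^{1/a}$ as E → −∞. Substitute ε = |φ|y in (14). For β = α and β = α − 1 we get

$$\frac{I^\beta G(\varphi)}{|\varphi|^\beta G(\varphi)}\longrightarrow\frac1{\Gamma(\beta)}\int_0^1y^{\beta-1}(1-y)^{1/a}dy=\frac{\Gamma(1+1/a)}{\Gamma(1+\beta+1/a)} .$$

Dominated convergence applies because, for φ ≤ −1, the ratio $G(|\varphi|(y-1))/G(\varphi)$ is at most 1 for y ≤ 2 and at most $G(y-1)/G(-1)$ for y ≥ 2. Hence T/|φ| → a/(1+αa). Convexity then gives T′ → −a/(1+αa), which means Q → −a.

**Corollary.** *Let b < 1/α. As φ runs over the real line, Q increases strictly from $Q_-=-a$ to $Q_+=b$. Consequently*

$$\boxed{\ \Big|\frac{T'}{1+\alpha T'}+r\Big|<\kappa,\qquad \kappa=\frac{Q_+-Q_-}{2},\qquad r=-\frac{Q_++Q_-}{2}\ }\tag{24}$$

*Every value of Q allowed by this inequality occurs exactly once.*

So κ is the half-width of the range of Q, and −r is its centre. The function T(φ) has exactly one minimum. It decreases with the potential on one side of the minimum and shows temperature inversion on the other.

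The non-strict bound Q ≤ b can also be obtained from the Borell–Brascamp–Lieb inequality [17]. That argument does not give the monotonicity of Q.

## 4. Determination of the two parameters at one point

A real system samples only part of the range of φ, so the limits in (24) may be inaccessible. We now show that local data suffice. Let d = 3, so that α = 5/2, and consider two states $G_1,G_2$ of the form (9) with $b_1,b_2<2/5$. Put

$$D=G_1-G_2,\qquad \lambda=\ln(G_1/G_2),\qquad \Delta=\tau_1-\tau_2,\qquad\text{so that}\quad \lambda'=\frac{\Delta}{\tau_1\tau_2}.$$

Subtracting the two versions of the first equation in (11) gives

$$\tau_2\Delta'+(\tau_1'+2r_1)\Delta=L,\qquad L=a_1b_1(E-\mu_{0,1})-a_2b_2(E-\mu_{0,2})+2(r_2-r_1)\tau_2 .\tag{25}$$

We count real zeros with multiplicity by repeated use of Rolle's theorem, as in [18]. Since $\tau_2''>0$, either L ≡ 0 or L has at most two zeros. With a positive integrating factor ρ, Eq. (25) reads $(\rho\Delta)'=\rho L/\tau_2$. Hence either Δ ≡ 0, or

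$$\Delta\text{ has at most three zeros and }D\text{ has at most four.}\tag{26}$$

If Δ ≡ 0, the two states have the same a and b, which are fixed by the limits of τ′. They then have the same $\mu_0$ by (11), and the same $\theta=\tau(\mu_0)$.

Now suppose that $\kappa_1,\kappa_2\le1/2$ and that T, T′, T″ and T‴ agree at φ = 0. Rescale $A_2$ so that the pressures also agree there. Since (ln P)′ = −1/T, the first four derivatives of the pressures agree as well. Therefore

$$M_\beta[D]=0,\qquad \beta=\tfrac52,\ \tfrac32,\ \tfrac12,\ -\tfrac12,\ -\tfrac32 .\tag{27}$$

We assume Δ ≢ 0 and derive a contradiction in four steps.

*Step 1: the zeros of D.* The three conditions with β > 0 force at least three sign changes of D on (0, ∞). Let $z_2<z_3<z_4$ be the three largest. By (26) they are simple zeros, and there is at most one further zero, which is simple and lies below $z_2$. Exchange the labels 1 and 2 if necessary, so that $D'(z_2)>0$. Put

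$$\Pi=(1-\varepsilon/z_3)(1-\varepsilon/z_4).$$

Then 0 < Π ≤ 1 on $[0,z_2]$, and ΠD ≥ 0 on $[z_2,\infty)$.

We claim that D is not nondecreasing on $[0,z_2]$. If it were, then D(0) < 0 and ΠD ≥ D(0) on [0, ∞), with strict inequality beyond $z_2$. By (15) we would have $M_{-1/2}[\Pi D]\ne0$. This contradicts (17) and (27).

*Step 2: the signs of Δ and L.* If λ were nondecreasing on $[0,z_2]$, then $-D=G_2(1-e^\lambda)$ would be a product of nonnegative nonincreasing factors there. Step 1 excludes this, so Δ < 0 somewhere in $(0,z_2)$. Since $\Delta(z_2)>0$, there is a zero y of Δ in $(0,z_2)$.

Rolle's theorem applied to λ gives two more zeros of Δ, one in $(z_2,z_3)$ and one in $(z_3,z_4)$. By (26) these three zeros are simple and there are no others. Thus Δ < 0 on [0, y) and Δ > 0 on $(y,z_2]$.

Rolle's theorem applied to ρΔ now places both zeros of L above y. Since $L(y)=\tau_2(y)\Delta'(y)>0$, we have L > 0 on [0, y].

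*Step 3: the shape of D.* Let $g_i=-G_i'=G_i/\tau_i$ and $h_i=-g_i'/g_i=(1+\tau_i')/\tau_i>0$. On [0, y] put $t=\tau_1/\tau_2\in(0,1]$. From (25),

$$\tau_1\tau_2(h_1-h_2)=tL+(\tau_2-\tau_1)\big[(1-t)(1+\tau_1')+t(1+2\tau_1'+2r_1)\big].\tag{28}$$

Since $\tau_1'>-a_1$, we have

$$1+\tau_1'>0,\qquad 1+2\tau_1'+2r_1>1-2\kappa_1\ge0 .$$

Hence $h_1>h_2$, and $g_1/g_2$ is strictly decreasing on [0, y].

On $[y,z_2]$ we have λ ≤ 0 and Δ ≥ 0, and the two do not vanish together. So $g_1/g_2=e^\lambda\tau_2/\tau_1<1$ there.

By Step 1, $D'=g_2-g_1$ is negative somewhere in $[0,z_2]$. There is therefore a point w ∈ (0, y) with D′ < 0 on [0, w) and D′ > 0 on $(w,z_2]$. On [0, w] we have $g_1\ge g_2$, so $D''=g_1h_1-g_2h_2>0$. Thus D is convex and decreasing on [0, w], and then increases to $D(z_2)=0$.

*Step 4: a polynomial multiplier.* We construct a polynomial p of degree at most four, with p(0) = 1, such that pD lies above its tangent line Λ at ε = 0 on all of [0, ∞).

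Suppose first that D(0) ≤ 0. Take

$$p=\Pi\cdot\Big(1+\frac{\varepsilon}{z_3}+\frac{\varepsilon}{z_4}\Big).$$

Then p′(0) = 0, so $\Lambda=D(0)+D'(0)\varepsilon$, which is negative for ε > 0. The inequality $1+x\le e^x$ gives 0 < p ≤ 1 on $[0,z_2]$. On that interval Step 3 gives Λ ≤ D ≤ 0, so pD ≥ D ≥ Λ. Beyond $z_2$ we have pD ≥ 0 > Λ.

Suppose instead that D(0) > 0. Then D has its fourth zero $z_1$ in (0, w). Take

$$p=(1-\varepsilon/z_1)(1-\varepsilon/z_2)\,\Pi ,$$

so that pD ≥ 0 on [0, ∞). On $[0,z_1]$, pD is a product of nonnegative decreasing convex functions, and is therefore convex. Hence pD ≥ Λ there. In particular $\Lambda(z_1)\le0<\Lambda(0)$, so Λ < 0 ≤ pD beyond $z_1$.

In both cases (16) gives $M_{-3/2}[pD]>0$. But (17) and (27) give $M_{-3/2}[pD]=0$. This contradiction proves Δ ≡ 0.

The third derivative cannot be dropped. The quantities T′ and TT″ depend only on (κ, r, ξ), where $\xi=(\varphi-\mu_0)/\theta$, and they depend on these continuously. By invariance of domain, a continuous map from an open subset of $\mathbb R^3$ to $\mathbb R^2$ is not injective. So every such subset contains two distinct triples with the same T′ and TT″. Their pairs (κ, r) differ, because T′ is strictly increasing in ξ by Theorem 2. Choosing θ to match T then matches T″ as well.

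We have proved the following.

**Theorem 3.** *Let d = 3. Among the stationary states with 0 < κ ≤ 1/2, |r| < κ and finite pressure, the values of T, T′, T″ and T‴ at one point determine κ, r, θ and $\mu_0$ uniquely. The values of T, T′ and T″ do not in general determine (κ, r).*

The assumption κ ≤ 1/2 was used only to fix the sign of (28). Finite pressure means κ − r < 2/5, so the assumption is automatic when r ≤ 1/10. We have not proved Theorem 3 for κ > 1/2.

However, a different set of local data works on the whole range 0 < a < 1, 0 < b < 2/5: *the values of T, T′, ⟨v⟩ and ⟨1/v⟩ at one point determine κ and r.* Indeed, suppose these agree for two states, and normalize the densities to agree. By (18) and (20), $M_\beta[D]=0$ for β = 1/2, 1, 3/2, 2 and 5/2. As a function of v, D is then orthogonal on (0, ∞) to all polynomials of degree at most four. If Δ ≢ 0, it must change sign five times, contrary to (26).

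## 5. Comparison with Tsallis q-statistics

Fix r = −κ and q = 1 + 2κ, so that a = 0 and b = q − 1. The functions 1 and $e^{-as}$ in (8) now coincide. The stationarity conditions become ∇B = 0 and $\mathbf F=\nabla(\mu-C)$, where C = θ/b. Setting μ ≡ 0 gives exactly (4). This degeneracy explains why the form (3) works for Tsallis statistics and fails for ab > 0.

Equation (12) likewise reduces to $\nabla T_c=(1-q)\mathbf F$. Here τ is linear with slope q − 1. Putting $c=\tau(0)$ and Q = q − 1 in the definition of R gives R ≡ 0, and hence

$$T=\frac{T_c}{1-\alpha(q-1)},\qquad \frac{T'}{1+\alpha T'}=q-1 .\tag{29}$$

This is the known linear law [8,11–13]. It lies on the boundary of the inequality in (24).

The local polytropic index is $\gamma=d\ln P/d\ln n=1/(1+T')$, which is constant in the Tsallis case. For ab > 0 it decreases strictly with φ, by Theorem 2, and fills the interval

$$\frac{1-\alpha b}{1-(\alpha-1)b}<\gamma<\frac{1+\alpha a}{1+(\alpha-1)a}.\tag{30}$$

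A stationary state in which γ increases with the potential anywhere therefore cannot be of the form (6).

## 6. Comparison with κ-statistics

For r = 0, Eq. (9) is the stationary distribution of [9]. References [6,7] concluded that ∇θ is perpendicular to **F** and that |∇θ| = κ|**F**|. These relations were obtained by squaring a vector equation, Eq. (29) of [7]. That equation is a linear combination of the functions 1, ε and $\sqrt{1+\kappa^2\varepsilon^2/\theta^2}$, which are linearly independent. Each vector coefficient must therefore vanish, and the two relations hold only as 0 = 0.

The correct relations follow from (11) and (12):

$$T_c^2=\theta^2+\kappa^2(\varphi-\mu_0)^2,\qquad |\nabla T_c|=\kappa|\mathbf F|\sqrt{1-\theta^2/T_c^2}.\tag{31}$$

The temperature gradient is collinear with the force. The magnitude proposed in [6,7] is a strict upper bound, approached as $|\varphi-\mu_0|\to\infty$.

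For the kinetic temperature in three dimensions, (24) becomes

$$\kappa>\frac{|T'|}{1+\frac52T'} .\tag{32}$$

This is the best possible lower bound on κ from a single measured gradient. Finite pressure requires κ < 2/5, so Theorem 3 covers every κ-distribution that has a kinetic temperature.

## 7. Conclusion

We have related both parameters of the (κ, r) statistics to the temperature and the external force. In the presence of a force, a stationary state with |r| < κ needs a position-dependent chemical potential, which the earlier local ansatz omitted. Once it is included, the core temperature obeys the exact law (12), and (13) gives κ and r explicitly.

The kinetic temperature is strictly convex in the potential for every statistics satisfying (19). In the (κ, r) case, the local Tsallis index sweeps monotonically through an interval of half-width κ centred at 1 − r. In three dimensions and for κ ≤ 1/2, the temperature and three of its derivatives at one point fix both parameters, and three is the minimum number. Whether these same data suffice for κ > 1/2 remains open.

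## References

[1] C. Tsallis, J. Stat. Phys. 52 (1988) 479.

[2] G. Kaniadakis, Physica A 296 (2001) 405.

[3] B. D. Sharma, I. J. Taneja, Metrika 22 (1975) 205; D. P. Mittal, Metrika 22 (1975) 35.

[4] G. Kaniadakis, M. Lissia, A. M. Scarfone, Phys. Rev. E 71 (2005) 046128.

[5] J. Du, Europhys. Lett. 67 (2004) 893.

[6] L. Guo, J. Du, Z. Liu, arXiv:cond-mat/0610606.

[7] L. Guo, J. Du, *The two parameters (κ, r) in the generalized statistics*, arXiv:0909.4346.

[8] P. H. Chavanis, C. Sire, arXiv:cond-mat/0409569.

[9] J. M. Silva, J. A. S. Lima, R. Silva, arXiv:0807.3382.

[10] J. D. Scudder, Astrophys. J. 398 (1992) 299; N. Meyer-Vernet, M. Moncuquet, S. Hoang, Icarus 116 (1995) 202.

[11] U. Banik, A. Bhattacharjee, arXiv:2601.03344.

[12] G. Livadiotis, Astrophys. J. 874 (2019) 10.

[13] R. Guo, Phys. Plasmas 27 (2020) 122104; arXiv:2011.05124.

[14] P. H. Chavanis, A. Campa, arXiv:1001.2109.

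[15] S. G. Samko, A. A. Kilbas, O. I. Marichev, *Fractional Integrals and Derivatives*, Gordon and Breach, 1993.

[16] S. Karlin, W. J. Studden, *Tchebycheff Systems*, Interscience, 1966.

[17] C. Borell, Period. Math. Hungar. 6 (1975) 111; H. J. Brascamp, E. H. Lieb, J. Funct. Anal. 22 (1976) 366.

[18] A. G. Khovanskii, *Fewnomials*, American Mathematical Society, 1991.
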